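\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{\bfseries Why do Fibonacci numbers bound $B_n$- and $D_n$-friezes?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem, conjectured by Zhang and proved by Sprung, that the largest entry occurring in positive integral friezes is $F_nF_{n+1}-1$ in type $D_n$ and $F_{n+1}F_{n+2}-1$ in type $B_n$. The bounds and their sharpness are derived directly from the frieze equations, by an induction on the geometric mean of the two rows at the fork.
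\end{abstract}

\section{Introduction}

Conway and Coxeter \cite{CC} classified the friezes of positive integers that are now said to be of type $A_n$. Every finite Dynkin type has its own friezes, and one can ask for the largest integer that appears in them. Write $F_0=0$, $F_1=1$, $F_{k+2}=F_{k+1}+F_k$ for the Virahanka--Fibonacci numbers. Cheah and de Saint Germain \cite[Theorem~1]{CSG} found that the answer is $F_{n+2}$ in type $A_n$ and $F_{2n+1}$ in type $C_n$. In types $B_n$ and $D_n$, Zhang built friezes with large entries and conjectured that they are optimal \cite[Theorem~2 and Conjecture~3]{Zhang}. Sprung \cite{Sprung} proved the matching upper bounds. This paper gives a simpler proof of their combined result.

\begin{theorem}[Corollary \ref{cor:main}]\label{thm:main}
The entries of a positive integral $B_n$-frieze, $n\geq2$, do not exceed $F_{n+1}F_{n+2}-1$. The entries of a positive integral $D_n$-frieze, $n\geq4$, do not exceed $F_nF_{n+1}-1$. Both bounds are attained for every such $n$.
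\end{theorem}

We use the definition and the labelling conventions of \cite[Section~2.1]{Zhang}.

\begin{definition}[Dynkin frieze]
A positive integral frieze for an $n\times n$ Cartan matrix $(c_{i,k})$ consists of positive integers $x_{i,j}$, for $1\leq i\leq n$ and $j\in\mathbb Z$, such that
\[
 x_{i,j}x_{i,j+1}=1+\prod_{k<i}x_{k,j+1}^{|c_{k,i}|}\prod_{k>i}x_{k,j}^{|c_{k,i}|}.
\]
\end{definition}

All friezes below are positive integral. In type $D_n$, the nodes $1$ and $2$ are both joined to the first node of the path $3,4,\ldots,n$. With $x_{n+1,j}=1$, the equations are
\begin{align}
 x_{1,j}x_{1,j+1}=x_{2,j}x_{2,j+1}&=1+x_{3,j},\label{eq:D1}\\
 x_{3,j}x_{3,j+1}&=1+x_{1,j+1}x_{2,j+1}x_{4,j},\label{eq:D2}\\
 x_{i,j}x_{i,j+1}&=1+x_{i-1,j+1}x_{i+1,j}\qquad(4\leq i\leq n).\label{eq:D3}
\end{align}
We also allow $n=3$ here. In type $B_n$, the diagram is a path with $c_{1,2}=-2$. Calling the entries $y_{i,j}$ and setting $y_{n+1,j}=1$, we have
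\[
 y_{1,j}y_{1,j+1}=1+y_{2,j},\qquad y_{2,j}y_{2,j+1}=1+y_{1,j+1}^2y_{3,j},
\]
and rows $3,\ldots,n$ obey the rule in \eqref{eq:D3}. Writing the first row twice therefore identifies \emph{$B_n$-friezes with the $D_{n+1}$-friezes whose first two rows are equal}, for all $n\geq2$. This is the usual folding, cf.\ \cite[Section~4]{FP}.

\medskip
\textbf{The proof strategy, and what it owes to earlier work.}

Given a $D_n$-frieze, put $u_j=\sqrt{x_{1,j}x_{2,j}}$. We solve the frieze equations in closed form in terms of these real numbers. The formula shows that $x_{i,j}<u_ju_{j+i-2}$ for $i\geq3$. Evaluated at the bottom of the frieze, it also shows that $(u_j)$ has period $n$, that $(u_{j-1}+u_{j+1})/u_j$ is an integer, and that the numbers $1/(u_ju_{j+1})$ add up to $1$ over a period. Unless the sequence is constant, some term is the sum of its neighbors, and deleting it gives a sequence of the same kind with period $n-1$. By induction, one term per period is at most $F_{n+1}$ and the others are at most $F_n$.

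The closest earlier argument is Sprung's, and the idea of bounding an entry by a product of two terms coming from the fork is taken from it. Sprung starts from the classification of $D_n$-friezes by weighted triangulations of a punctured polygon, due to Fontaine and Plamondon \cite{FP} after work of Baur, Marsh and Thomas \cite{BM}. Such a triangulation has $s$ spokes with a common label $d$. For $d=1$, Sprung cuts it open to get a diagonal of a type $A$ frieze, extends the bound of \cite{CSG} to products of two entries, and refines that bound for diagonals containing several $1$'s in order to absorb a factor $s$. General $d$ is treated by a comparison of friezes from \cite{FP}. Type $B_2$ is quoted from \cite{CSG}, and sharpness from \cite{Zhang}.

Here the closed formula replaces the classification. The geometric mean and the invariant $\sum 1/(u_ju_{j+1})=1$ remove the need for $s$ and $d$, and with them the cutting, the refinement and the comparison. Type $B_2$ needs no separate treatment, and the same formula verifies Zhang's lower bound in a few lines.

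The tools themselves are classical. The formula is a version of the expression of frieze entries as $2\times2$ determinants, see \cite{MG}. Deleting a term that is the sum of its neighbors goes back to \cite{CC}, and it is how Cheah and de Saint Germain obtain their Fibonacci bound. Up to scaling, our sequences are arithmetical structures on a cycle in the sense of Lorenzini \cite{Lorenzini}, for which deletion and its inverse are known as smoothing and subdivision \cite{CV,Braun}. Everything we use is proved below.

\section{The necklace of a frieze}

\begin{definition}
Let $n\geq1$. An \emph{$n$-necklace} is a sequence $(u_j)_{j\in\mathbb Z}$ of positive real numbers such that, for all $j$,
\[
 u_{j+n}=u_j,\qquad q_j:=\frac{u_{j-1}+u_{j+1}}{u_j}\in\mathbb Z,\qquad\text{and}\qquad\sum_{k=1}^n\frac1{u_ku_{k+1}}=1.
\]
We write it as $(u_1,\ldots,u_n)$ and call $q_j$ the \emph{quotient} at $u_j$.
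\end{definition}

For any sequence $(u_j)_{j\in\mathbb Z}$ of positive reals, define $q_j$ as above, choose real numbers $t_j$ with $t_{j+1}-t_j=1/(u_ju_{j+1})$, and set
\[
 M(a,b)=u_au_b\,(1+t_a-t_b)\qquad(a,b\in\mathbb Z).
\]
Note that $(t_j)$ is strictly increasing.

\begin{lemma}
For all $a,b\in\mathbb Z$,
\begin{gather}
 M(a,a)=u_a^2,\qquad M(a,a+1)=u_au_{a+1}-1,\label{eq:top}\\
 M(a,b)M(a+1,b+1)-M(a+1,b)M(a,b+1)=1,\label{eq:diamond}\\
 M(a,b-1)+M(a,b+1)=q_bM(a,b).\label{eq:linear}
\end{gather}
\end{lemma}

\begin{proof}
The definition gives \eqref{eq:top}. The left side of \eqref{eq:diamond} expands to
\[
 u_au_{a+1}u_bu_{b+1}(t_{a+1}-t_a)(t_{b+1}-t_b)=1.
\]
For \eqref{eq:linear}, add the two equations $M(a,b\pm1)=\dfrac{u_{b\pm1}}{u_b}M(a,b)\mp\dfrac{u_a}{u_b}$.
\end{proof}

\begin{proposition}\label{prop:necklace}
Let $(x_{i,j})$ be a $D_n$-frieze with $n\geq3$, and let $u_j=\sqrt{x_{1,j}x_{2,j}}$. Then
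\begin{equation}\label{eq:formula}
 x_{i,j}=M(j,j+i-2)\qquad(3\leq i\leq n),
\end{equation}
and $(u_j)$ is an $n$-necklace.
\end{proposition}

\begin{proof}
Multiply the first two rows together and append a row of zeros: put
\[
 z_{0,j}=x_{1,j}x_{2,j},\qquad z_{k,j}=x_{k+2,j}\quad(1\leq k\leq n-1),\qquad z_{n,j}=0.
\]
Then
\[
 z_{k,j}z_{k,j+1}-z_{k-1,j+1}z_{k+1,j}=1\qquad(1\leq k\leq n-1).
\]
For $k\leq n-2$ this is \eqref{eq:D2} or \eqref{eq:D3}, and for $k=n-1$ it reads $1-0=1$. Since $z_{k-1,j+1}>0$, this rule determines row $k+1$ from rows $k-1$ and $k$. By \eqref{eq:diamond}, the array $M(j,j+k)$ obeys the same rule. Equation \eqref{eq:D1} gives $u_ju_{j+1}=1+x_{3,j}$, so by \eqref{eq:top} the two arrays agree for $k=0$ and $k=1$. Hence $z_{k,j}=M(j,j+k)$ for $0\leq k\leq n$, which includes \eqref{eq:formula}.

The three necklace conditions come from the last three rows. First, $M(j,j+n)=0$ says that $t_{j+n}=t_j+1$, which is the condition on the sum. It follows that
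\begin{equation}\label{eq:bottom}
 M(j,j+n-1)=u_ju_{j+n-1}(t_{j+n}-t_{j+n-1})=\frac{u_j}{u_{j+n}}.
\end{equation}
The left side is $z_{n-1,j}=1$, so $u_{j+n}=u_j$. Finally, \eqref{eq:linear} with $(a,b)=(j,j+n-1)$ gives $q_{j+n-1}=z_{n-2,j}\in\mathbb Z$.
\end{proof}

The following partial converse is needed only for sharpness.

\begin{proposition}\label{prop:converse}
Let $(u_j)$ be an $n$-necklace of integers, $n\geq3$. Then $x_{1,j}=x_{2,j}=u_j$ and \eqref{eq:formula} define a $D_n$-frieze.
\end{proposition}

\begin{proof}
We have $t_{j+n}=t_j+1$, so $M(j,b)=u_ju_b(t_{j+n}-t_b)$. This is positive for $b<j+n$ and zero for $b=j+n$. It equals $1$ for $b=j+n-1$, by the computation \eqref{eq:bottom}. Descending induction on $b$, using \eqref{eq:linear}, shows that $M(j,b)$ is an integer for all $b\leq j+n$. Thus the $x_{i,j}$ are positive integers, and \eqref{eq:formula} also holds for the row $x_{n+1,j}=1$. Equations \eqref{eq:D1}--\eqref{eq:D3} now follow from \eqref{eq:top} and \eqref{eq:diamond}.
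\end{proof}

\section{Bounds on the terms of a necklace}

\begin{lemma}\label{lem:insert}
Let $n\geq2$. Inserting the sum of two neighboring terms between them, at the same place in every period, turns an $(n-1)$-necklace into an $n$-necklace. Every nonconstant $n$-necklace arises in this way.
\end{lemma}

\begin{proof}
When $a+b$ is inserted between neighbors $a$ and $b$, the new term has quotient $1$, and the quotients at $a$ and at $b$ each go up by $1$. (For $n=2$, this happens on both sides of each old term.) Moreover,
\[
 \frac1{a(a+b)}+\frac1{(a+b)b}=\frac1{ab}.
\]
So a positive sequence of period $n-1$ is an $(n-1)$-necklace if and only if the sequence obtained from it by insertion is an $n$-necklace.

A nonconstant $n$-necklace has a maximal term $u_k$ with a strictly smaller neighbor. Then $0<q_k<2$, so $q_k=1$ and $u_k=u_{k-1}+u_{k+1}$. The necklace is therefore obtained by insertion from the sequence of its terms $u_j$ with $j\not\equiv k\pmod n$.
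\end{proof}

The only constant $n$-necklace has all terms equal to $\sqrt n$. By Lemma \ref{lem:insert}, the necklaces with $n\leq3$ are, up to the order of their terms,
\begin{equation}\label{eq:list}
 (1);\qquad(1,2),\ (\sqrt2,\sqrt2);\qquad(1,2,3),\ (\sqrt2,\sqrt2,2\sqrt2),\ (\sqrt3,\sqrt3,\sqrt3).
\end{equation}

\begin{proposition}\label{prop:bound}
Let $(u_1,\ldots,u_n)$ be an $n$-necklace, $n\geq3$. None of these $n$ terms exceeds $F_{n+1}$, and at most one of them exceeds $F_n$. In particular,
\[
 u_au_b\leq F_nF_{n+1}\qquad\text{for }a\not\equiv b\pmod n,
\]
with equality only if $\{u_a,u_b\}=\{F_n,F_{n+1}\}$.
\end{proposition}

\begin{proof}
For $n=3$, compare \eqref{eq:list} with $F_3=2$ and $F_4=3$. Let $n\geq4$. The constant necklace has terms $\sqrt n\leq n-1\leq F_n$. Any other necklace comes from an $(n-1)$-necklace by insertion. By induction, the $n-1$ old terms are at most $F_n$, and at most one of them exceeds $F_{n-1}$. The new term is the sum of two of them, so it is at most $F_n+F_{n-1}=F_{n+1}$.
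\end{proof}

\section{The sharp bounds on \texorpdfstring{$D_n$- and $B_n$}{Dn- and Bn}-friezes}

\begin{theorem}\label{thm:D}
For $n\geq3$, the entries of a $D_n$-frieze satisfy $x_{i,j}\leq F_nF_{n+1}-1$.
\end{theorem}

\begin{proof}
The entries are integers, so it suffices to show that $x_{i,j}<F_nF_{n+1}$. Let $(u_j)$ be the necklace of Proposition \ref{prop:necklace}. If $3\leq i\leq n$, then $0<i-2<n$ and $t_j<t_{j+i-2}$. By \eqref{eq:formula} and Proposition \ref{prop:bound},
\[
 x_{i,j}=u_ju_{j+i-2}(1+t_j-t_{j+i-2})<u_ju_{j+i-2}\leq F_nF_{n+1}.
\]
If $i\in\{1,2\}$, then by \eqref{eq:D1} and Proposition \ref{prop:bound},
\[
 x_{i,j}\leq x_{i,j}x_{i,j+1}=u_ju_{j+1}\leq F_nF_{n+1}.
\]
Suppose equality holds throughout. Then $u_j\in\{F_n,F_{n+1}\}$, and $x_{i,j}=F_nF_{n+1}$ divides $x_{1,j}x_{2,j}=u_j^2$. So one of $F_n$ and $F_{n+1}$ divides the other. This is impossible, because $F_n<F_{n+1}<2F_n$ for $n\geq3$.
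\end{proof}

\begin{corollary}\label{cor:B}
For $n\geq2$, the entries of a $B_n$-frieze satisfy $y_{i,j}\leq F_{n+1}F_{n+2}-1$.
\end{corollary}

\begin{proof}
Write the first row twice and apply Theorem \ref{thm:D} to the resulting $D_{n+1}$-frieze.
\end{proof}

\begin{corollary}\label{cor:main}
The bounds of Theorem \ref{thm:D} and Corollary \ref{cor:B} are attained. Hence Theorem \ref{thm:main} holds.
\end{corollary}

\begin{proof}
Start with the $2$-necklace $(1,2)=(F_2,F_3)$. For $k=3,\ldots,n$ in turn, insert $F_{k+1}$ between the neighbors $F_{k-1}$ and $F_k$. By Lemma \ref{lem:insert}, this gives, for each $n\geq3$, an $n$-necklace of integers with $\{u_j,u_{j+1}\}=\{F_n,F_{n+1}\}$ for some $j$. The $D_n$-frieze of Proposition \ref{prop:converse} contains the entry
\[
 x_{3,j}=u_ju_{j+1}-1=F_nF_{n+1}-1.
\]
Its first two rows are equal, so dropping one of them leaves a $B_{n-1}$-frieze with the same entry.
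\end{proof}

For example, the necklaces $(8,5,2,1,3)$ and $(13,21,8,3,1,2,5)$ give the $D_5$-frieze with largest entry $39$ and the $B_6$-frieze with largest entry $272$ displayed in \cite[Section~2.1]{Zhang}.

\end{document}
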